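# Phonon-maxon-roton dispersion and onset of rotonization in pancake dipolar condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the shape of the lowest Bogoliubov branch of a dense pancake dipolar condensate at all momenta, with controlled errors. We prove that on the dipole-dominated side the branch of a stable condensate either increases strictly or has exactly one maxon and one roton. At large chemical potential $\mu$, the roton appears when the dipolar coupling exceeds its marginal value by an amount of order $\mu^{-6/5}$, whereas instability requires an excess of order $\mu^{-1}$. We find the exact constants in both laws. The maxon and the onset of rotonization are governed by a surface term in the dispersion.

---

Santos, Shlyapnikov, and Lewenstein predicted that a dipolar condensate confined along its polarization axis has a roton-maxon spectrum [1]. A related prediction was made for light-induced dipoles [2]. Rotons have since been observed in magnetic gases [3,4] and underlie the formation of dipolar supersolids [5]. Their imprint on the boundary of a uniform superfluid has recently been reported [6].

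The analytic theory of Ref. [1] treats an infinite pancake in the Thomas-Fermi (TF) regime. It is restricted to wavelengths far below the cloud thickness and is perturbative in the dipolar excess. The maxon and the border of rotonization were obtained only numerically. Later work treated the quasi-2D limit [7], finite pancakes [8,9], elongated traps [3], and sum rules [10]. The most complete treatment of the infinite pancake that we know is by Baillie and Blakie [11]. They give numerical benchmarks, together with closed forms which assume that an excitation has the same transverse shape as the condensate. To our knowledge, neither a controlled dispersion law through the maxon region nor an asymptotic law for the onset of the roton has been given.

In this Letter we obtain both from the full Bogoliubov-de Gennes (BdG) equations, keeping the quantum pressure and the true condensate edge. We count the extrema of the lowest branch, locate the maxon, and find the first two terms of the instability threshold.

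The new ingredient has a simple meaning. The dipolar field of a density wave of momentum $q$ extends a distance $1/q$ beyond a cloud of half-thickness $L$. This lowers the squared excitation energy by $3\hbar^2\omega^2/qL$, where $\omega$ is the trap frequency. The plateau of Ref. [1] therefore slopes upward, and a roton forms only when the attraction overcomes this slope.

We set $\hbar=m=\omega=1$ and take the dipoles $d$ along the confined direction $z$. As in Ref. [1], $g$ is the contact coupling, $g_d=8\pi d^2/3$, $\beta=g/g_d>-1$, and $\delta=1/2-\beta$. We also put $\eta=\delta/(1+\beta)$. Let $n=\psi^2$ be the density multiplied by $g+g_d$. The ground state is positive, even, and decreasing in $|z|$, and it solves

$$-\tfrac12\psi''+(n-n_T)\psi=0,\qquad n_T=\mu-z^2/2. \tag{1}$$

With $H=\frac12(-\partial_z^2+q^2+\psi''/\psi)$ and $G=q^2/(q^2-\partial_z^2)$, the BdG equations are

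$$\epsilon f_-=Hf_+,\qquad \epsilon f_+=Hf_-+2\psi\,[1-(1+\eta)G]\,\psi f_-. \tag{2}$$

We order the eigenvalues as $\epsilon_0^2\le\epsilon_1^2\le\dots$ and call the condensate stable if $\epsilon_0^2\ge0$ for all $q$. Our variables are

$$L=\sqrt{2\mu},\quad p=qL,\quad E=q^2/2,\quad b=4\eta\mu,\quad a=\eta p^2=bE. \tag{3}$$

The results involve two auxiliary problems. First, $F(p)$ is the unique root in $(0,1)$ of

$$\frac1{(1+p)F}=A_1+\cfrac1{A_2+\cfrac1{A_3+\cdots}},\qquad
A_k=\begin{cases}\dfrac{2k+1}{p^2(\nu_k-F)},&k\text{ odd},\\[2mm](2k+1)(\nu_k-F),&k\text{ even},\end{cases} \tag{4}$$

where $\nu_k=k(k+1)/2$. Keeping only $A_1$ gives the upper bound $F\le p^2/(p^2+3p+3)$.

Second, $S_0(a)<S_1(a)<\dots$ are the eigenvalues on $I=[-1,1]$ of

$$-v_j''-av_j=S_j\frac{v_j}{r},\qquad v_j(\pm1)=0,\qquad r=\frac{1-x^2}2. \tag{5}$$

We normalize $\int_I v_j^2/r=1$ and define $D_j(a)=2v_j'(1)^2$. At $a=0$ one has $v_j\propto rP'_{j+1}$, with $P_k$ the Legendre polynomials, so $S_j=\nu_{j+1}$ and $D_j=(2j+3)\nu_{j+1}$. Equation (5) is a spheroidal equation [12]. It is the $\beta\to1/2$ form of the mode equation of Ref. [1], which was solved there to first order in $a$.

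We prove the following three statements for any fixed $b_0\ge5$ and all sufficiently large $\mu$.

**(i)** For $|b|\le b_0$ and any fixed $P$, uniformly in $0<p\le P$,

$$\epsilon_0^2=F(p)\,\big[1+O(\mu^{-2/3}\ln\mu)\big]. \tag{6}$$

**(ii)** For a stable condensate with $|b|\le b_0$, each fixed $j$, bounded $E$, and $p$ above a $\mu$-independent constant,

$$\epsilon_j^2=E^2+S_j(a)-\frac{D_j(a)}p+O(\Delta),\qquad \Delta=\frac{\ln p}{p^2}+\mu^{-2/3}. \tag{7}$$

**(iii)** In the range $b\ge-b_0$ there are two thresholds $0<\delta_r<\delta_c$. For $\delta\le\delta_r$, $\epsilon_0(q)$ increases strictly on $0<q<\infty$. For $\delta_r<\delta\le\delta_c$, the condensate is stable and $\epsilon_0(q)$ has exactly two extrema, a maxon followed by a roton. For $\delta>\delta_c$, the condensate is unstable. The thresholds are

$$\delta_r=\frac{225}{16}\,(18\mu^2)^{-3/5}\,\big[1+O(\mu^{-1/4})\big]\simeq2.48\,\mu^{-6/5}, \tag{8}$$

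$$\delta_c=\frac{3b_*}{8\mu}\left[1-\frac{D_0(b_*E_*)}{4E_*^{5/2}\sqrt\mu}+O(\mu^{-2/3})\right]\simeq\frac{1.830}\mu\left(1-\frac{0.32}{\sqrt\mu}\right). \tag{9}$$

Here $b_*$ is the value of $b$ at which $\min_{E\ge0}[E^2+S_0(bE)]$ vanishes, and $E_*$ is the minimizer.

We begin the proof with the ground state. Its edge layer is well understood [13], but elementary bounds suffice. Below, $C$ and $c$ are positive constants independent of $\mu$ and $q$, the sign $\asymp$ denotes equality up to such constants, and $(\cdot)_\pm$ denote positive and negative parts. With $\sigma=\mu^{1/3}$, we claim

$$n_T-7\sigma\le n\le (n_T)_++\sigma. \tag{10}$$

For the upper bound, let $\bar n>0$ solve $\bar n(\bar n-n_T)=\sigma^2$. Then $\bar n\le(n_T)_++\sigma$, and differentiation gives $\bar n''\le\sigma^2/2+1<4\sigma^2$. Equation (1) gives $n''\ge4n(n-n_T)$, which exceeds $4\sigma^2$ wherever $n>\bar n$. Hence $n-\bar n$, which vanishes at infinity, has no positive maximum.

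For the lower bound, $\psi>0$ implies $-\frac12\partial_z^2+n-n_T\ge0$. Test this with a half sine wave on $[z,z+\mu^{-1/6}]$, where $0\le z\le L$. Some point $z'$ of this interval must have $n-n_T\ge-\pi^2\sigma/2$. The bound follows from $n(z)\ge n(z')$ and $n_T(z)-n_T(z')\le\sqrt2\sigma+1$.

We scale lengths by $R=\sqrt{2\mu-18\sigma}$ and put

$$x=z/R,\qquad h=R^{-2},\qquad \ell=h^{2/3},\qquad \xi=\ell\ln(1/\ell),\qquad \rho=\phi^2=hn.$$

In the proofs we use $p=qR$ and $b=2\eta/h$. These differ from (3) by factors $1+O(\mu^{-2/3})$, which the stated errors absorb. Equation (1) becomes $h^2\phi''=2(\rho-\hat r)\phi$, with $\hat r=r+9\sigma h$. Writing "out" for $|x|>1$, we have $\rho\le1$ and

$$r+\ell\le\rho\le r+C\ell\ \text{ on }I,\qquad \int_{\rm out}\rho\le C\ell^2,\qquad \int\phi'^2\le C\ln(1/\ell). \tag{11}$$

The first bound is (10). The second holds because $\rho\le C\ell$ outside $I$, and $\phi''\ge2\phi/\ell^2$ beyond a point $x_1=1+C\ell$. For the third, $\phi$ minimizes $\int[h^2\phi'^2+(\rho-\hat r_+)^2+2\hat r_-\rho]$, and we compare it with $\min(\hat r_+^{1/2},\hat r_+\ell^{-1/2})$.

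In the layer $1-\ell\le|x|\le x_1+\ell$, Harnack's inequality gives $\rho\asymp\ell$, since $|\phi''|\le C\phi/\ell^2$ nearby. Apply the identity $\int\rho y'^2=\int(\phi y)'^2+\int\phi\phi''y^2$ to $y$ times a cutoff that rises from 0 at $x_1$ to 1 at $x_1+\ell$. Together with Poincaré's inequality in the layer, this gives

$$\int_{\rm out}\rho y^2\le C\ell^2\int\rho y'^2+C\ell\int_Jy^2, \tag{12}$$

where $J$ can be either $\{1-\ell<|x|<1\}$ or $\{1<|x|<1+\ell\}$.

For a function $W$, let $T=\int\rho W'^2$ and $N=\int\rho W^2$. Take $0\le1-|x|\le s\le1$, and compare $W(x)$ with its average at distances between $s/2$ and $s$ from the same edge. The Schwarz inequality gives

$$W(x)^2\le CT\ln\Big(2+\frac{s}{1-|x|+\ell}\Big)+\frac{CN}{s^2}.$$

Integrating this and using (12), we find

$$\int_IW^2\le C\Big(sT+\frac Ns\Big),\qquad Y\equiv\frac1\ell\int_{\rm out}\rho W^2\le C\xi\,(T+N). \tag{13}$$

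We next put Eqs. (2) in variational form. Let $M=p^2\rho-\partial_x\rho\,\partial_x$, $f_+=\phi W$, and $u=MW$, which is proportional to the density fluctuation. Eliminating $f_-$ gives

$$\epsilon^2M^{-1}u=\tfrac14h^2\rho^{-1}M\rho^{-1}u+[1-(1+\eta)G]u,$$

where now $G=p^2/(p^2-\partial_x^2)$. Since $H$ has compact resolvent, the $\epsilon_j^2$ are the min-max values of $\mathcal B/\mathcal M$, with

$$\begin{gathered}
\mathcal M=\langle u,M^{-1}u\rangle=\sup_W\,[2\langle u,W\rangle-T-p^2N],\qquad
\mathcal B=\mathcal K+\mathcal U-\eta\langle u,Gu\rangle,\\
\mathcal U=\langle u,(1-G)u\rangle,\quad \mathcal K=\mathcal K_0+E^2\,\Xi,\quad
\mathcal K_0=\frac{h^2}4\int\rho\,(u/\rho)'^2,\quad \Xi=\frac1{p^2}\int\frac{u^2}\rho.
\end{gathered} \tag{14}$$

From $M\ge p^2\rho$ and the Schwarz inequality,

$$\mathcal M\le\Xi,\qquad |\eta|\,\|u\|^2\le|a|\,\Xi\le|b|\sqrt{\mathcal K\mathcal M}. \tag{15}$$

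As in the electrostatic treatment of dipolar gases [14], an auxiliary field makes the interaction local:

$$\mathcal U=\min_v\int\big[(u-v)^2+v'^2/p^2\big]. \tag{16}$$

The minimizer is $v=Gu$, and $\langle u,Gu\rangle=\int(v^2+v'^2/p^2)$. Define

$$w=u-v,\qquad X=\ell\int_{\rm out}\frac{u^2}\rho,\qquad \Omega=\int_{\rm out}\Big(v^2+\frac{v'^2}{p^2}\Big),\qquad v_b^2=v(1)^2+v(-1)^2.$$

Both $v_b^2$ and $\sup_{\rm out}v^2$ are at most $p\Omega$. Thus (11) gives $|\int_{\rm out}uv|\le C(\ell pX\Omega)^{1/2}$, while (12) gives $X\le C(\mathcal K_0+\int_{\rm out}u^2)$. Expanding $(u-v)^2$ outside $I$, we obtain the basic inequality

$$\mathcal B\ge E^2\,\Xi+cX+\int_I\Big[w^2+(1-\eta)\frac{v'^2}{p^2}-\eta v^2\Big]+(1-\eta-C\ell p)\,\Omega. \tag{17}$$

For bounded $b$ and $E$, both $\eta=O(h)$ and $\ell p=O(h^{1/6})$ are small.

We first treat $p\le P$, starting from the limiting problem. Let $M_0=p^2r-\partial_xr\,\partial_x$ on $I$, let $\mathcal M_0=\langle u,M_0^{-1}u\rangle$, and let $U_I$ be the compression of $1-G$ to $I$. We show that

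$$\min_{u\in L^2(I)}\frac{\mathcal U}{\mathcal M_0}=\min_W\frac{\langle W,M_0W\rangle}{\langle W,U_I^{-1}W\rangle}=F(p).$$

The two minima are the lowest eigenvalue of the same problem, and they are attained because $M_0^{-1}$ is compact. The kernels of $G$ and $M_0^{-1}$ are positive. A minimizer can therefore be chosen nonnegative, and then even.

For even $W$, put $\chi=\int_0^xW$. Maximizing $2\langle u,W\rangle-\mathcal U$ with the help of (16) gives

$$\langle W,U_I^{-1}W\rangle=\int_I(W^2+p^2\chi^2)+2p\,\chi(1)^2.$$

We expand in the hydrodynamic modes at $q=0$, as is customary for contact interactions [15]: $W=\sum_{l\,\rm even}(2l+1)c_lP_l$. Then $\chi=\sum_{k\,\rm odd}(c_{k-1}-c_{k+1})P_k$ and $\chi(1)=c_0$. Orthogonality yields

$$\tfrac12\langle W,(M_0-\lambda U_I^{-1})W\rangle=\sum_{k\,\rm odd}\frac{(c_{k-1}-c_{k+1})^2}{A_k}+\sum_{l=2,4,\dots}A_lc_l^2-\lambda(1+p)c_0^2, \tag{18}$$

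with $\lambda$ in place of $F$ in the $A_k$.

For $0<\lambda<1$, the two sums are the power dissipated in a ladder with positive series resistances $A_1,A_3,\dots$ and shunt conductances $A_2,A_4,\dots$. Their minimum at fixed $c_0$ is $c_0^2/Z$, where $Z$ is the continued fraction in (4). The product $\lambda(1+p)Z$ increases from 0 to $\infty$ on $0<\lambda<1$. Hence the lowest eigenvalue is $F$.

The minimizing coefficients obey

$$0\le\frac{c_{l+2}}{c_l}\le\frac1{A_{l+1}A_{l+2}}\le\frac{p^2}{(2l+3)(2l+5)}.$$

For $c_0=1$ and $p\le P$, the minimizer $W$ is therefore smooth and bounded, with $W'=O(p^2)$.

The ladder also shows that $F$ increases. Write $Z=A_1+Z_2$. For even $l\ge2$ one has $A_{l+1}/A_l\le7/(50p^2)<1/(4p^2)$, and so

$$c_2^2\le\sum_{l\ge2}2|c_l||c_l-c_{l+2}|\le\frac1{2p}\sum_{l\ge2}\Big[A_lc_l^2+\frac{(c_l-c_{l+2})^2}{A_{l+1}}\Big].$$

This means $Z_2\le1/(2p)$. At the root, $F\le p^2/(p^2+3p+3)$ gives $Z>1/p$, so $A_1>Z/2$. Since $Z_2$ decreases with $p$,

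$$\partial_p[(1+p)Z]\le Z-2(1+p)A_1/p<0,$$

and hence $F'>0$. By the implicit function theorem, $F/p^2$ is smooth at $p=0$ with value $1/3$. Thus $pF'/F\ge c$ on $(0,P]$.

To prove (6), let $u_I$ be the restriction of $u$ to $I$. For $p\le P$ we have $\int_Iv^2\le C(\Omega+\int_Iv'^2/p^2)$. Then (17) gives

$$\mathcal B\ge cX+(1-C\ell)\,\mathcal U[u_I].$$

It also gives $\langle u,Gu\rangle\le C\mathcal B$, so that $\mathcal B\asymp\mathcal K+\mathcal U$. By (11) and (13), for $0<\kappa<1$,

$$T+p^2N\ge(1-\kappa)\langle W,M_0W\rangle+c\kappa p^2Y/\xi,$$

and consequently

$$\mathcal M\le\frac{\mathcal M_0[u_I]}{1-\kappa}+\frac{C\xi X}{\kappa p^2}.$$

Take $\kappa$ to be a large multiple of $\xi$ and use $F\le p^2/3$. This gives $\epsilon_0^2\ge(1-C\xi)F$.

For the reverse bound, take the minimizer $W$ and put $\bar u=U_I^{-1}W=W+G\bar u$, which is bounded in $C^1(I)$. Choose $u=\rho y$ with $y=\bar u/(r+\ell)$, and continue $y$ and $W$ by constants outside $I$. By (11), $u-\bar u1_I$ has $L^1$ norm $O(\xi)$ and squared $L^2$ norm $O(\ell)$, and $\mathcal K=O(\ell)$. Hence both $\mathcal B$ and $\langle u,W\rangle$ equal $\langle\bar u,W\rangle+O(\xi)$, where $\langle\bar u,W\rangle\ge2$. Also $\langle W,MW\rangle=F\langle\bar u,W\rangle+O(\ell p^2)$. The inequality $\mathcal M\ge\langle u,W\rangle^2/\langle W,MW\rangle$ now proves (i).

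The exact branch has no small wiggles in this range. Put $t=\ln p$. At fixed $u$, the $t$-derivatives of $G$, $M^{-1}$, and $\mathcal K$ are bounded by multiples of $1-G$, $M^{-1}$, and $\mathcal K$, respectively. Thus $\partial_t^2\ln(\mathcal B/\mathcal M)\le C$ for every $u$. Taking the infimum over $u$, we see that $\ln(\epsilon_0^2/F)-Ct^2$ is concave. Since $\ln(\epsilon_0^2/F)=O(\xi)$ for $p\le2P$, difference quotients with step $\sqrt\xi$ bound its one-sided derivatives by $C\sqrt\xi$. It follows that $\epsilon_0$ increases strictly on $0<p\le P$.

We now turn to large $p$ and prove (ii). Fix a test value $\lambda\ge0$ with $\theta=\lambda-E^2$ bounded. For any fixed $K$, Eq. (13) gives $K(\int_IW^2+Y)\le T+C_KN$. Hence

$$\mathcal M\le\Big(1+\frac C{p^2}\Big)\int_I\frac{u^2}{p^2r+K}+\frac XK. \tag{19}$$

If $\theta\ge0$, we use $E^2\Xi-\lambda\mathcal M\ge-\theta\mathcal M$ and (19). If $\theta<0$, we use $E^2\Xi-\lambda\mathcal M\ge-\theta\,\Xi$ and (11). In both cases

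$$E^2\Xi-\lambda\mathcal M\ge-\frac{\theta'}{p^2}\int_I\frac{u^2}{r+\tau}-\frac{|\theta|X}K,$$

with $\theta'=\theta+O(p^{-2})$ and $K/p^2\le\tau\le C(\ell+p^{-2})$. Moreover,

$$\frac{|u^2-v^2|}{p^2(r+\tau)}\le\frac{2w^2}K+\frac{Kv^2}{p^4(r+\tau)^2}.$$

For large $K$, the terms in $w$ and $X$ are absorbed by those in (17). What remains is

$$p^2(\mathcal B-\lambda\mathcal M)\ge\int_I\Big[(1-\eta)v'^2-av^2-\frac{\theta'v^2}{r+\tau}-\frac{Cv^2}{p^2(r+\tau)^2}\Big]+p(1-\eta-C\ell p)\,v_b^2. \tag{20}$$

On $I$ write $v=V+e$, where $e$ is linear and $V(\pm1)=0$. Then $\int_Iv'^2\ge\|V'\|^2$. Hardy's inequality $\|V/r\|\le C\|V'\|$ gives

$$\int_I\frac{v^2}{r+\tau}=\int_I\frac{V^2+2eV}r+O\big(\tau\|V'\|^2+v_b^2\ln p\big).$$

It also bounds the last term of the integral in (20) by $C(\|V'\|^2/p^2+v_b^2)$. Introduce

$$Q=\|V'\|^2-\int_I\Big(a+\frac\theta r\Big)V^2,\qquad \Gamma_\pm=\int_I\Big(a+\frac\theta r\Big)\frac{1\pm x}2\,V.$$

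The right side of (20) is then at least

$$Q-2v(1)\Gamma_+-2v(-1)\Gamma_-+(p-C\ln p-C\ell p^2)\,v_b^2-C\Delta\|V'\|^2.$$

Minimizing over the two boundary values, we obtain

$$p^2(\mathcal B-\lambda\mathcal M)\ge Q-\frac{\Gamma_+^2+\Gamma_-^2}p-C\Delta\|V'\|^2. \tag{21}$$

This is a form perturbation of size $O(1/p)$ of problem (5), whose eigenvalues are simple. For $V=v_j$ and $\theta=S_j$, integration by parts gives $\Gamma_\pm=\mp v_j'(\pm1)$, so $\Gamma_+^2+\Gamma_-^2=D_j$. By first-order perturbation theory [16], the right side of (21) is nonnegative on a subspace of codimension $j$ when $\theta=S_j-D_j/p-C'\Delta$ with $C'$ large. The map $u\mapsto V$ is linear. The min-max principle therefore gives the lower bound in (7) whenever that bound is nonnegative. A negative lower bound holds trivially for a stable condensate.

For the upper bound, take $V$ normalized in the span of $v_0,\dots,v_j$. The endpoints of (5) have Frobenius exponents 0 and 1, so $W=V/r$ is smooth on $I$. Choose the linear function $e$ with $e(\pm1)=\mp V'(\pm1)/p$, and set

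$$u=\rho y,\qquad y=\frac V\rho+\frac e{r+\ell}.$$

Continue $y$ and $W$ by constants outside $I$. In (16) use $v=V+e$ on $I$ and $v=e(\pm1)\exp[-p(|x|-1)]$ outside. In the supremum (14) use $W/p^2$. From (11) and $p^2\le C/h$,

$$\begin{aligned}
p^2\mathcal K_0&\le Ch^2\Big[p^2\!\int_I\Big(\frac1\rho+\phi'^2\Big)+\int_I\frac1{(r+\ell)^3}\Big]\le C\ell,\\
p^2\,\mathcal U&\le\|V'\|^2+p\,v_b^2+C\Delta,\\
\langle u,Gu\rangle&=\|u\|^2-\mathcal U=\int_I(V^2+2eV)+O(\Delta),\\
\int_I\frac{V^2+2eV}r-C\Delta&\le p^2\mathcal M\le p^2\,\Xi\le\int_I\frac{V^2+2eV}r+C\Delta.
\end{aligned}$$

Adding these estimates,

$$p^2(\mathcal B-\lambda\mathcal M)\le Q-2e(1)\Gamma_+-2e(-1)\Gamma_-+p\,v_b^2+C\Delta. \tag{22}$$

For $V=v_j$ and $\theta=S_j$, the boundary terms again sum to $-D_j/p$. So (22) is negative on this $(j+1)$-dimensional space once $\theta\ge S_j-D_j/p+C'\Delta$. This proves the upper bound in (7) when that bound is nonnegative. When it is negative, the choice $\lambda=0$ shows that the condensate is unstable. We have thus proved (ii), together with criteria for stability and for instability.

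Large $E$ can be handled directly. The trial function $u=r1_I$ has $p^2\mathcal M\ge(\int_Ir)^2/\int\rho$. By (11) it gives

$$\epsilon_0^2\le(1+C\ell)E^2+C(1+E)\le\tfrac32E^2$$

for $E\ge E_1$, where $E_1>2b_0$ is a large constant. By (15), $\mathcal B\ge(E^2-|a|)\,\Xi>0$ in this range. For a minimizer with $\mathcal M=1$,

$$(1+\eta)\,\mathcal U=\epsilon_0^2-\mathcal K+\eta\|u\|^2\le\epsilon_0^2-(E^2-|a|)\,\Xi.$$

Since $\partial_tG=2G(1-G)$, $\partial_t\mathcal M\le0$, and $\Xi\ge1$, we have at fixed $u$

$$\tfrac12\,\partial_t(\mathcal B/\mathcal M)\ge E^2\Xi-(1+\eta)\,\mathcal U\ge2E^2-|b|E-\epsilon_0^2>0.$$

Using this minimizer as a trial function at slightly smaller $p$ shows that $\epsilon_0$ increases strictly for $E\ge E_1$.

It remains to study $p\ge P$, $E\le E_1$, and for this we need the curvature of $S_0$. This function is concave, and $-S_0'=\bar r$ is the mean of $r$ in the probability density $v_0^2/r$. At $a=0$ one has $\bar r=2/5$, so $2/5\le\bar r\le1/2$ for $a\ge0$. The variance of $r$ is then at most $\bar r(\frac12-\bar r)\le1/25$. The gap to the next even state is at least $(6-a/2)-(1-2a/5)\ge4$ for $a\le10$. Second-order perturbation theory gives

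$$0\le-S_0''(a)\le\frac1{50}\qquad(0\le a\le10). \tag{23}$$

For $0<b\le5$, the function $E^2+S_0(bE)$ is therefore strictly convex on $0\le E\le2$ and increasing beyond. Its minimum decreases strictly with $b$. The minimum is negative at $b=5$, because $S_0(5)<-1$. Hence $b_*$ is unique and $b_*<5$.

Near $E_*$ we have $p\simeq2\sqrt{\mu E}$ and $\Delta=O(\mu^{-2/3})$. At the minimum, $b\,\partial_bS_0(bE)=-2E^2$. The criteria from (21) and (22) then place the instability at

$$\frac b{b_*}=1-\frac{D_0(b_*E_*)}{2E_*^2\,p}+O(\mu^{-2/3}).$$

Since $\mathcal B$ decreases with $\eta$, there is a single threshold, and all larger $\eta$ are unstable. With $\delta=(3b/8\mu)[1+O(1/\mu)]$ we obtain (9).

The decimals in (9) are evaluated by hand from the classical recurrence for (5) in the basis $rP_k'$ [12]:

$$S_0=1-\frac{2a}5-\cfrac{2a^2/175}{6-\frac{4a}{15}-S_0-\cfrac{10a^2/693}{15-\frac{10a}{39}-S_0-\cdots}}.$$

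It gives $b_*\simeq4.879$ and $E_*\simeq1.022$, and the corresponding eigenvector gives $D_0(b_*E_*)\simeq1.36$.

To count the extrema we must differentiate (7). By (15), $\mathcal B+C\mathcal M\asymp\mathcal K+\mathcal U+\mathcal M$. Relative to this norm, $\mathcal B$ and $\mathcal M$ are bounded analytic functions of $t$ and $\ln|\eta|$ in complex discs of fixed radius. Equation (7) with $j=0,1$ provides a uniform gap above $\epsilon_0^2$. Analytic perturbation theory [16] then bounds every derivative of $\epsilon_0^2$ in these variables uniformly.

The remainder in (7) is thus $O(\Delta)$ and has bounded derivatives of all orders. By the Landau-Kolmogorov interpolation inequality on unit intervals, each fixed derivative of it is $O(\Delta^\gamma)$ for every $\gamma<1$. We take $\gamma=0.98$.

From now on $\lambda=\epsilon_0^2$, a dot denotes $\partial_t$, and $\Sigma=E^2+1/p$. Since $E=hp^2/2$, we have $\Sigma\ge ch^{2/5}$. Both $\Delta^\gamma$ and $[D_0(a)-3]/p=O(E/p)$, together with the derivatives of the latter, are therefore $o(\Sigma)$. Here $o(\Sigma)$ means an arbitrarily small multiple of $\Sigma$ once $P$ and then $\mu$ are large. Hence

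$$\dot\lambda=4E^2+2aS_0'(a)+3/p+o(\Sigma). \tag{24}$$

This is positive for $b\le0$. For $0<b<5$ it is positive at $p=P$, and also for $E\ge2$, where $4E^2-bE>0$.

Between these points consider $\Psi=\dot\lambda/p^2$ and $\Theta=p^2\dot\Psi=\ddot\lambda-2\dot\lambda$. The terms containing $S_0'$ cancel in $\Theta$, leaving

$$\Theta=(8+4b^2S_0'')E^2-9/p+o(\Sigma). \tag{25}$$

By (23), the coefficient of $E^2$ lies between 6 and 8. Thus $\Theta<0$ at $p=P$ and $\Theta>0$ at $E=2$. Any zero has $E^2\asymp1/p$, that is, $p\asymp h^{-2/5}$. At such a point $a\to0$, and

$$\dot\Theta=4(8+4b^2S_0'')E^2+9/p+o(\Sigma)>0.$$

So $\Theta$ has exactly one zero, and $\Psi$ first decreases and then increases. If $\min\Psi\ge0$, the whole branch increases strictly. If $\min\Psi<0$, it has exactly one maximum followed by one minimum.

The minimum of $\Psi$ lies at $p\asymp h^{-2/5}$. By (24) it is positive for $\eta\ll h^{6/5}$ and negative for $\eta\gg h^{6/5}$. For $\eta\asymp h^{6/5}$ we have $a=O(h^{2/5})$, and near the minimum

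$$\Psi=\frac3{p^3}+h^2p^2-\frac45\eta+O\big(h^{6/5+1/4}\big). \tag{26}$$

The same error bound holds after differentiation in $\ln\eta$. Hence $\min\Psi$ decreases strictly in this window and vanishes exactly once.

The first two terms of (26) are smallest at $p^5=9/(2h^2)\simeq18\mu^2$, where their sum is $15/(2p^3)$. The threshold is therefore $\eta_r\simeq75/(8p^3)$. With $\delta=\frac32\eta\,[1+O(\eta)]$ this gives (8) and completes the proof of (iii).

Equation (24) also locates the maxon. For a stable condensate with $\delta/\delta_r\to\infty$, the first zero of $\dot\lambda$ has $E^2\ll1/p$ and is fixed by $3/p\simeq4a/5$. There $\epsilon_0^2\simeq1-9/(2p)$. In physical units, with relative errors that tend to zero,

$$q_{\rm max}L\simeq\Big(\frac{45}{8\delta}\Big)^{1/3},\qquad 1-\frac{\epsilon_{\rm max}}{\hbar\omega}\simeq\Big(\frac{81\,\delta}{40}\Big)^{1/3}. \tag{27}$$

The maxon and the roton are born together at $ql_0\simeq1.26\,(\hbar\omega/\mu)^{1/10}$, where $l_0=\sqrt{\hbar/m\omega}$. The roton reaches zero energy at $ql_0\to\sqrt{2E_*}\simeq1.43$.

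We can now compare with the earlier analytic results. The dispersion of Ref. [1] near $\beta=1/2$ follows from (7) by replacing $S_0$ with $1-2a/5$ and dropping $D_0/p$. The first step gives $\mu\delta_c=15/8$, which is strictly above the true limit because $b_*<5$. The second step removes the maxon and the threshold $\delta_r$.

The same-shape TF approximation, Eqs. (25) and (36) of Ref. [11], does contain a surface term. At $\delta=0$ and large $p$ it gives $\epsilon_0^2\simeq E^2+1-3/(2p)$, whose surface term is half the exact one. It would place the onset of the roton too low by the factor $2^{-2/5}\simeq0.76$, even as $\mu\to\infty$.

Our results concern mean-field theory at large $\mu$. We have not estimated how large $\mu$ must be for (iii), and we make no claim for fixed $\beta>1/2$. The error bound in (8) decays slowly, so numerical diagonalization [11] remains the appropriate tool at moderate $\mu$.

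In conclusion, we have proved that a dense pancake dipolar condensate has a spectrum with exactly one maxon and one roton in the window $\delta_r<\delta\le\delta_c$, and we have found the asymptotics of both ends of this window. Since $\delta_r/\delta_c\propto\mu^{-1/5}$, the roton-maxon regime fills almost the whole stable dipole-dominated region as the density grows.

---

[1] L. Santos, G. V. Shlyapnikov, and M. Lewenstein, Phys. Rev. Lett. **90**, 250403 (2003).

[2] D. H. J. O'Dell, S. Giovanazzi, and G. Kurizki, Phys. Rev. Lett. **90**, 110402 (2003).

[3] L. Chomaz *et al.*, Nat. Phys. **14**, 442 (2018).

[4] D. Petter *et al.*, Phys. Rev. Lett. **122**, 183401 (2019).

[5] L. Chomaz *et al.*, Rep. Prog. Phys. **86**, 026401 (2023).

[6] J. Kalia *et al.*, arXiv:2611.27976.

[7] U. R. Fischer, Phys. Rev. A **73**, 031602(R) (2006).

[8] S. Ronen, D. C. E. Bortolotti, and J. L. Bohn, Phys. Rev. Lett. **98**, 030406 (2007).

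[9] M. Jona-Lasinio, K. Łakomy, and L. Santos, Phys. Rev. A **88**, 013619 (2013).

[10] R. N. Bisset, P. B. Blakie, and S. Stringari, Phys. Rev. A **100**, 013620 (2019).

[11] D. Baillie and P. B. Blakie, New J. Phys. **17**, 033028 (2015); equation numbers refer to arXiv:1407.4252.

[12] C. Flammer, *Spheroidal Wave Functions* (Stanford University Press, 1957).

[13] F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. A **54**, 4213 (1996); C. Gallo and D. Pelinovsky, Asymptot. Anal. **73**, 53 (2011).

[14] D. H. J. O'Dell, S. Giovanazzi, and C. Eberlein, Phys. Rev. Lett. **92**, 250401 (2004).

[15] E. Zaremba, Phys. Rev. A **57**, 518 (1998); S. Stringari, Phys. Rev. A **58**, 2385 (1998).

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. VII.
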